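# Minimal obstructions for bounded representations of interval graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klavík and Saumell described the minimal obstructions to extending a partial interval representation. They asked for the minimal obstructions in the more general problem where each endpoint is confined to a prescribed range. We give the complete list, with every adjacency specified. It follows that bounds on an interval graph are solvable whenever every four of the individual inequalities are. We also give a linear-time algorithm that returns a solution or a listed obstruction.

## 1. Introduction

A *representation* of a graph $G$ assigns to each vertex $v$ a closed interval $[\ell_v,r_v]$, possibly a point, so that two intervals meet exactly when their vertices are adjacent. A *bound* is an inequality $e\le p$ or $e\ge p$, where $e$ is an endpoint and $p\in\mathbb R$. An *instance* is a graph with a finite set of bounds. It is *solvable* if some representation satisfies all the bounds. Partial representation extension is the special case in which each interval is either completely fixed or completely free.

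### Previous results

Lekkerkerker and Boland [9] found the minimal non-interval graphs, which we call *LB graphs*. These are the obstructions when there are no bounds.

Klavík and Saumell [8] extended this to partial representations, adding eleven classes of obstructions. They deduced that a partial representation is extendible if every four pre-drawn intervals are, and they gave a linear-time certifying algorithm. Their second open problem asks for the minimal obstructions for arbitrary bounds. To our knowledge it has remained open.

Balko, Klavík and Otachi [1] studied arbitrary bounds and stated a linear-time decision algorithm, without obstructions. We do not use their result; see the remark after Lemma 5.

### New results

The following operations preserve solvability.

1. Delete a vertex together with its bounds.
2. Delete a bound.
3. *Transfer* a bound: replace $r_w\le p$ by its consequences $\ell_v\le p$ for all $v\in N[w]$, or replace $\ell_w\ge p$ by $r_v\ge p$ for all $v\in N[w]$.

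A *minimal obstruction* is an unsolvable instance that becomes solvable under every such operation. The graph types and the word "close" in the next statement are defined in Section 2.

**Theorem 1.** *Every unsolvable instance can be reduced by these operations to a minimal obstruction. The minimal obstructions are exactly the following.*

- **(LB)** *An LB graph with no bounds.*
- **(E)** *A single vertex with bounds $e\ge p$ and $e\le q$ on one endpoint, where $q<p$.*
- **(A)** *A graph of one of the types A1–A5 with bounds*
$$\ell_y\le p,\quad r_x\ge p',\quad r_z\ge p''\qquad(p\le p',\ p\le p''),$$
*or the mirror image of such an instance.*
- **(B)** *A graph of one of the types B1–B6 with bounds*
$$\ell_y\le p,\quad r_z\ge p',\quad \ell_x\le q,\quad r_{y'}\ge q'\qquad(p\le p',\ q\le q'),$$
*where $p'<q$ unless $x$ and $z$ are close.*

**Corollary 2.**

(a) *An instance is unsolvable if and only if a listed obstruction occurs in it as an induced subgraph, with each of its bounds either present in the instance or obtained from a bound of the instance by one transfer.*

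(b) *Every unsolvable set of bounds on an interval graph contains an unsolvable subset with at most two upper and two lower bounds. The total of four is best possible.*

**Theorem 3.** *Suppose $G$ has $n$ vertices and $m$ edges, each endpoint has at most one upper and one lower bound, and the bounds are sorted by value. In time $O(n+m)$ one can find a solution or an obstruction as in Corollary 2(a).*

Corollary 2(b) is stronger than the Helly theorem of [8] even for partial representations, since four pre-drawn intervals amount to sixteen bounds.

Transfers are not used in [8]. Closing an instance under transferred bounds takes linear time and does not change its solutions. After this step, Corollary 2(a) is ordinary containment. Without this step, an obstruction consists of a listed graph and at most four further vertices carrying the original bounds. This corresponds to the derived classes of [8], where the remaining edges at the added vertices are likewise left unspecified. Minimality in this paper always refers to all three operations.

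We use Gallai's forcing relation [5], which was applied to other extension problems in [7, 12], and the chains of Chudnovsky, Kim, Oum and Seymour [4]. No result of [8] is assumed.

**Conventions.** We write $u\sim v$ for adjacent vertices and $u\simeq v$ for equal or adjacent vertices. In a representation, $u<v$ means $r_u<\ell_v$. A vertex *distinguishes* two others if it is adjacent to exactly one of them. A *module* is a vertex set no two members of which are distinguished by an outside vertex. Two vertices forming a module are *twins*; they may be adjacent or not.

Interval graphs are chordal. In particular they have no induced $C_4$, and the neighbours of a vertex on an induced path not containing it are consecutive. A connected set disjoint from $N[v]$ lies entirely on one side of $v$.

## 2. The list

### Building blocks

A *chain* is a sequence of distinct vertices $v_0,\dots,v_k$ with $k\ge2$ and $v_0\not\sim v_1$, in which each $v_i$ with $i\ge2$ is one of the following:

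- a *step*, adjacent to $v_{i-1}$ and to no other earlier vertex;
- a *turn*, adjacent to all earlier vertices except $v_{i-1}$.

A *spiral* is a chain in which $v_2$ and $v_k$ are steps and no two turns are consecutive. We identify it with the graph it induces. Its *tip* is $v_k$. Its *far base* is $v_0$ if the number of turns is even and $v_1$ otherwise. The other one of $v_0,v_1$ is its *near base*. The $j$-FAT graphs of [8] are spirals with $j-1$ turns.

A spiral is *straight* if it has no turn, a *fan* if its only turn is $v_{k-1}$, and *rigid* otherwise. A straight spiral consists of an isolated far base and a path from the near base to the tip. In a fan, the far base starts the path $v_1\dots v_{k-2}$, the turn is adjacent to all of this path except its last vertex, and the near base and the tip are pendant at the turn.

A *bridged spiral* is a spiral with a designated *bridge*. The bridge is either a turn other than $v_{k-1}$, or a new vertex adjacent exactly to $v_0,\dots,v_{i-1}$ and all turns, where $v_i$ is some step. In both cases it is adjacent to both bases and not to the tip.

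A *tagged path* is an induced path $u_0\dots u_k$ with $k\ge1$, together with a *tag* $w$. The tag is a vertex of the path, or a new vertex adjacent to exactly one path vertex or exactly two consecutive ones. A *capped* tagged path has one more vertex, the *cap*, adjacent to all vertices except $u_k$. In a capped tagged path, the tag may be neither $u_k$ nor a new vertex attached to the path only at $u_k$.

### Types A, with terminals $x,y,z$

In each type the names $x$ and $z$ may be exchanged.

- **A1.** A rigid spiral with far base $x$, near base $y$ and tip $z$.
- **A2.** A bridged fan, or a bridged straight spiral with $k\ge3$, with far base $x$, near base $y$ and tip $z$.
- **A3.** A tagged path with ends $x,z$, whose tag $y$ is at distance at least 3 from both ends.
- **A4.** A capped tagged path with $u_0=y$ and tag $z$, plus a vertex $x$ pendant at the cap. Without the cap, $y$ and $z$ are at distance at least 3.
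- **A5.** The disjoint union of a vertex $y$, a path from $x$ to $s\ne x$, and a path from $z$ to $s'\ne z$, with one or two *centres* added. A single centre is adjacent to all vertices except $s,s'$. If there are two, one is adjacent to all other vertices except $s$, and the other to all other vertices except $s'$.

### Types B, with terminals $y,y',z,x$

- **B1.** The disjoint union of a $y$–$y'$ path and an $x$–$z$ path. Length zero is allowed.
- **B2.** A spiral with at least one turn, with far base $y$, and with near base and tip $x,z$ in either order. Either $y'=y$, or $y'$ is a new twin of $y$. A nonadjacent twin is allowed only if the neighbours of $y$ form a clique.
- **B3.** A spiral with far base $v_1$, where $\{y,y'\}=\{v_1,v_2\}$ and $\{x,z\}=\{v_0,v_k\}$.
- **B4.** A bridged spiral in which (far base, bridge, near base, tip) is $(y,y',z,x)$ or $(y',y,x,z)$.
- **B5.** An induced path $u_0\dots u_k$ with $\{u_0,u_k\}=\{x,z\}$, a vertex $t$, and two vertices $y,y'$ pendant at $t$. The neighbours of $t$ on the path are $u_0,\dots,u_j$ for some $0\le j<k$, or $u_1$ alone with $k\ge2$.
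- **B6.** A capped tagged path with $\{u_0,w\}=\{x,z\}$, where $x=z$ is allowed, plus two vertices $y,y'$ pendant at the cap.

The terminals $x,z$ are *close* if they are equal, adjacent or twins, or if the graph has type B1. In every type B, the terminals $y,y'$ are close in the same sense, and $\{y,y'\}\cap\{x,z\}=\emptyset$.

## 3. Forced pairs and conflicts

Throughout this section $G$ is an interval graph. A *pair* is an ordered pair of distinct nonadjacent vertices. A *move* replaces one coordinate of a pair by a neighbour, provided the result is again a pair. Two pairs are *linked*, written $\approx$, if a sequence of moves joins them. The following facts are checked one move at a time.

- **(L1)** Linked pairs have the same left–right orientation in every representation. In particular, no pair is linked to its reverse.
- **(L2)** A module containing a pair contains every pair linked to it. Also, each coordinate stays in its connected component.

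The classes of $\approx$ are the implication classes of the complement $\overline G$. We use their standard description.

**Gallai's theorem [5].** Say that a pair *belongs* to the lowest node $M$ of the modular decomposition tree that contains both its vertices. Such a node is parallel or prime.

- If $M$ is parallel, its children are the components of $G[M]$. The classes belonging to $M$ are the sets $C\times C'$ for distinct children $C,C'$.
- If $M$ is prime, exactly two classes belong to it. They are reverses of each other, and each is a union of products $C\times C'$ of children.
- The transitive orientations of $\overline G$ are obtained exactly by choosing, independently, a linear order of the children of each parallel node and one class at each prime node.

For an interval graph, every transitive orientation of $\overline G$ is the order $<$ of some representation [6]. The independence of the choices therefore gives the converse of (L1).

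- **(L3)** Two pairs that have the same orientation in every representation are linked.

Now fix bounds on $G$ and a number $\Omega$ larger than all their absolute values. Let $\lambda(e)$ be the largest lower bound on $e$, or $-\Omega$ if there is none. Let $\mu(e)$ be the smallest upper bound, or $\Omega$ if there is none. Put
$$\alpha(v)=\min\bigl(\{\mu(\ell_v)\}\cup\{\mu(r_w):w\simeq v\}\bigr),$$
$$\beta(v)=\max\bigl(\{\lambda(r_v)\}\cup\{\lambda(\ell_w):w\simeq v\}\bigr).$$

A pair $(u,v)$ is *forced* if $\alpha(u)\le\beta(v)$. Both values then come from actual bounds, so every solution has $\ell_u\le r_v$ and hence $u<v$.

A *conflict* consists of forced pairs $(y,z)$ and $(x,y')$ with $(y,z)\approx(y',x)$. A *clash* is an inequality $\lambda(e)>\mu(f)$, where either $e=f$, or $e=\ell_u$ and $f=r_v$ with $u\simeq v$. Either one makes the instance unsolvable.

**Lemma 4.** *If there is no clash, and some representation $I$ has $u<v$ for every forced pair $(u,v)$, then the instance is solvable.*

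*Proof.* We may assume that no left endpoint of $I$ coincides with a right endpoint. Choose $\varepsilon>0$ such that $n\varepsilon$ is smaller than every positive difference between values of $\lambda$ and $\mu$. Going through the endpoints of $I$ from left to right, define new positions by
$$\ell_v=\max\bigl(\{\lambda(\ell_v)\}\cup\{r_u+\varepsilon:u<v\text{ in }I\}\bigr),$$
$$r_v=\max\bigl(\{\lambda(r_v)\}\cup\{\ell_u:u\simeq v\}\bigr).$$
This is a representation satisfying all lower bounds.

Tracing back the maxima, the new position of an endpoint $f$ is $\lambda(e)+j\varepsilon$ for some endpoint $e$ and some $j\le n$. If $j=0$, it is at most $\mu(f)$ because there is no clash.

If $j>0$, suppose the first $\varepsilon$ was added on leaving $r_u$ and the last on entering $\ell_v$. Then $u<v$ in $I$, so $(v,u)$ is not forced. Hence
$$\lambda(e)\le\beta(u)<\alpha(v)\le\mu(f),$$
and the upper bound holds by the choice of $\varepsilon$. ∎

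**Lemma 5.** *Bounds on an interval graph are solvable if and only if there is no clash and no conflict.*

*Proof.* Suppose there is neither. At a prime node, at most one of the two classes contains a forced pair, so we can choose a class containing all forced pairs belonging to that node.

For a child $C$ of a parallel node, put $\alpha(C)=\min_{v\in C}\alpha(v)$ and $\beta(C)=\max_{v\in C}\beta(v)$. Order the children by increasing $\alpha(C)+\beta(C)$. Suppose that $C$ precedes $C'$ but $C'\times C$ contains a forced pair. Then $\alpha(C')\le\beta(C)$, and so
$$\alpha(C)\le\alpha(C')+\beta(C')-\beta(C)\le\beta(C').$$
Thus $C\times C'$ also contains a forced pair, which is a conflict.

These choices therefore give a representation respecting all forced pairs, and Lemma 4 applies. ∎

*Remark.* The criterion in the arXiv version of [1, Section 3.2 and Appendix A] compares only the admissible ranges of individual maximal cliques. As stated there, it is not sufficient. Take two disjoint edges $yy'$ and $xz$ with $\ell_y,\ell_x\le0$ and $r_{y'},r_z\ge0$. Both ranges are $\mathbb R$, so that criterion accepts. But both components must cover $0$. Theorem 3 gives an independent proof of the running time stated in [1].

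## 4. Three structural lemmas

Part (a) of the next lemma is an oriented form of a propagation argument of Brignall, Mandrick and Vatter [3]. The module argument in (c) is from [4]. Together, (b) and (c) play the role of the FAT lemma of [8].

**Lemma 6.**

(a) *A spiral with far base $f$, near base $g$ and tip $h$ has $(f,g)\approx(f,h)$. If it has a turn, the last move can be taken to return the first coordinate to $f$.*

(b) *Let $f<g<h$ in a representation of $G$. Every chain that starts with $f,g$ in either order and ends with $h$ is a spiral with far base $f$, after possibly exchanging its first two vertices.*

(c) *If moreover $(f,g)\approx(f,h)$, then such a chain exists and can be found in linear time.*

*Proof.* (a) Put tokens on $v_0$ and $v_1$, and call the one on $v_1$ active. For $i=2,\dots,k$, do the following. If $v_i$ is a step, move the active token to it. If $v_i$ is a turn, move the other token to it and make that token active. Just before this, the active token is on $v_{i-1}$ and the other is on an earlier vertex, so the move is legal.

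The active token changes at each turn. Hence the token ending at $h$ started at $g$. Since $v_k$ is a step, the other token visited only vertices of index at most $k-2$, and none of these is adjacent to $h$. It can therefore retrace its route to $f$. This route is nontrivial if there is a turn.

(b) Exchanging $v_0,v_1$ if necessary makes $v_2$ a step. Two consecutive turns would form an induced $C_4$ with $v_0,v_1$. The vertex $h$ is adjacent to neither base, so it is a step. Thus the chain is a spiral. By (a) and (L1), its far base does not lie between the near base and the tip, so the far base is $f$.

(c) Mark $g$, and process the marked vertices one at a time. When processing $u$, mark each unmarked $w\ne f$ that distinguishes $u$ from $f$, and make $u$ its parent.

At the end, $f$ and the marked vertices form a module, which contains $h$ by (L2). Each marked vertex other than $g$ distinguishes its parent from $f$, but distinguishes no earlier ancestor from $f$. So $f$, followed by the tree path from $g$ to $h$, is a chain.

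For the running time, keep a list of the unmarked neighbours of $f$. To process $u$, scan this list and $N(u)$. Each list entry scanned is either a neighbour of $u$ or is removed. ∎

**Lemma 7.** *Let $F$ be an induced spiral in an interval graph, and let $u$ be adjacent to both bases and not to the tip. Then $F\cup\{u\}$ contains an induced bridged spiral with bridge $u$ and with the same far base, near base and tip.*

*Proof.* If $u\in F$, it is a turn other than $v_{k-1}$, and we are done. Otherwise $u$ is adjacent to every turn, since there is no induced $C_4$ through $v_0,v_1$. The first non-neighbour $v_i$ of $u$ is therefore a step. If $u$ is adjacent to no later step, it is a bridge of $F$.

Otherwise let $v_j$ be the last step adjacent to $u$, so $i<j<k$. We have $j\ne i+1$, since otherwise $u v_{i-1}v_iv_{i+1}$ is an induced $C_4$. Hence
$$v_0,\dots,v_i,\ u,\ v_j,\dots,v_k$$
is a chain in which $u$ is a turn not adjacent to the tip.

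Let $f,g,h$ be the far base, near base and tip of $F$. Then $(f,g)\approx(f,h)\approx(u,h)\approx(g,h)$, so $g$ lies between $f$ and $h$. By Lemma 6(b), the new chain is a spiral with far base $f$. ∎

**Lemma 8.** *Fix a representation of $G$.*

(a) *If $w$ lies on, or has a neighbour on, an induced path $P$ of positive length, then $P\cup\{w\}$ contains an induced tagged path with the same ends and with tag $w$.*

(b) *Let $K$ be a connected set lying to the right of some neighbour of a vertex $t$. Suppose $t$ has a non-neighbour in $K$. Let $a,w\in K$ be neighbours of $t$, possibly equal, with $\ell_a\le\ell_w$. Then $K\cup\{t\}$ contains an induced capped tagged path with $u_0=a$, tag $w$ and cap $t$.*

*Proof.* (a) If $w\notin P$, its neighbours $u_i,\dots,u_j$ on $P$ are consecutive. If $j\ge i+2$, replace $u_{i+1},\dots,u_{j-1}$ by $w$.

(b) Take a shortest path $u_0\dots u_k$ in $K$ from $a$ to a non-neighbour of $t$. The vertex $u_k$ lies to the right of $t$, so the path covers $[\ell_a,r_t]$. This interval contains $\ell_w$, so (a) applies. We have $w\ne u_k$ because $w\sim t$. If $w$ were a new vertex attached only at $u_k$, then $t u_{k-1}u_kw$ would be an induced $C_4$. ∎

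## 5. The listed graphs are minimal

The *link* of a graph of type A is the statement $(x,y)\approx(y,z)$. The link of a graph of type B is $(y,z)\approx(y',x)$.

**Proposition 9.** *Every graph of type A or B is an interval graph and satisfies its link. The link fails when any non-terminal vertex is deleted.*

*Proof.* **Representations.** For a spiral, put $\sigma_1=1$. Put $\sigma_i=\sigma_{i-1}$ at a step and $\sigma_i=-\sigma_{i-1}$ at a turn. Draw

- $v_0$ as $\{-1\}$ and $v_1$ as $[0,1]$;
- a step $v_i$ as $\sigma_i\cdot[i-1,i]$;
- a turn $v_i$ as $\sigma_i\cdot[\tfrac52-i,\,i]$;
- a new bridge with first non-neighbour $v_i$ as $[\min(-1,\tfrac32-i),\,i-\tfrac32]$.

An adjacent twin repeats an interval. A vertex whose neighbours form a clique can be drawn as a short interval inside all of them, and then split into two nonadjacent twins.

For the types built on a path, draw $u_i$ as $[3i,3i+3]$. Draw a new tag as $\{3i+1\}$ or $[3i+2,3i+3]$, the cap as $[-2,3k-1]$, and pendant vertices as $\{-1\}$ and $\{-2\}$. In the first kind of B5, draw $t$ as $[-2,3j+1]$. The second kind is a caterpillar. In A5, draw the two paths outwards on opposite sides of $y$, and stop each centre just short of the ends it misses.

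**Links.** B1 is immediate. For a spiral, write $f,g,h$ as in Lemma 6. In A1, A2 and B4 there is a bridge $u$, and $(f,g)\approx(f,h)\approx(u,h)$. This gives B4, and one more move to $(g,h)$ gives A1 and A2.

In B2, the last move in Lemma 6(a) may go to $y'$ instead of $y$. So $(y,g)\approx(y',h)$, and symmetrically $(y',g)\approx(y,h)$. In B3 we have $(v_2,g)\approx(v_1,g)\approx(v_1,h)\approx(v_2,h)$.

Types A3 and A5 each contain two spirals with near base $y$: one with far base $x$ and tip $z$, and one with far base $z$ and tip $x$. These are straight in A3 and fans in A5. Hence $(x,y)\approx(x,z)\approx(y,z)$.

In A4, with cap $t$, there is a $z$–$u_k$ path avoiding $N[y]$. So
$$(x,y)\approx(x,u_k)\approx(t,u_k)\approx(y,u_k)\approx(y,z).$$
In B5 and B6, with $t$ the neighbour of $y$ and $y'$,
$$(y,z)\approx(y,u_k)\approx(t,u_k)\approx(y',u_k)\approx(y',x).$$

**Deletions.** We use (L2) throughout.

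*Spiral types.* These are A1, A2, B2, B3, B4, and the first kind of B5. The last is a bridged straight spiral with a twin added to the far base. After deleting a non-terminal $v_j$ with $2\le j<k$, consider the set $\{v_0,\dots,v_{j-1}\}$. Add the new twin if there is one. Add the new bridge if it has a non-neighbour in the set. The result is a module that contains one pair of the link and does not contain the tip. So the link fails.

Deleting the bridge in A2 leaves a graph with an automorphism that fixes $x$ and exchanges $y,z$. Then $y$ is not always between $x$ and $z$, so the link fails by (L1).

*Disconnecting deletions.* In B1, A3 and the second kind of B5, deleting any non-terminal separates two terminals that the link requires to be in one component. The same happens on deleting the cap in A4 or B6, or $t$ in B5.

*Path vertices in A4 and B6.* Delete a non-terminal $u_j$, and let $D$ be the component of $u_0$ in what remains of the tagged path. The tag cannot bypass $u_j$, so $u_k\notin D$ and the cap is adjacent to all of $D$. Thus $D$ is a module, and it remains one if a pendant terminal is added. In A4, use $D$ if $z\in D$ and $D\cup\{x\}$ otherwise. In B6, use $D\cup\{y\}$ if $u_0=z$ and $D\cup\{y'\}$ otherwise. The chosen module contains exactly one pair of the link.

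*Type A5.* By symmetry, the deleted vertex lies on the $x$–$s$ path or is the centre missing $s$. The remaining part of this path that contains $x$, together with $y$, is a module not containing $z$. ∎

## 6. The listed graphs are unavoidable

In this section $G$ is an interval graph.

**Proposition 10.** *If $(x,y)\approx(y,z)$, then $G$ has an induced subgraph of type A with these terminals.*

*Proof.* In every representation $y$ lies between $x$ and $z$. By (L3), $(x,y)\approx(x,z)\approx(y,z)$. Fix a representation with $x<y<z$. Lemma 6 and its mirror image give two spirals with near base $y$. One, $F$, has far base $x$ and tip $z$. The other, $F'$, has far base $z$ and tip $x$.

If either is rigid, we have A1. If some vertex is adjacent to $y$ and to exactly one of $x,z$, then Lemma 7 gives A1 or A2. We may therefore assume that neither spiral is rigid and that

$(*)$ no neighbour of $y$ distinguishes $x$ from $z$.

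*Both spirals are straight.* There is a $y$–$z$ path avoiding $N[x]$ and a $y$–$x$ path avoiding $N[z]$. By $(*)$, in the graph induced by their union, $y$ is at distance at least 3 from $x$ and from $z$. An induced $x$–$z$ path in this graph meets the interval of $y$. Lemma 8(a) gives A3.

*Exactly one is straight, say $F$.* Let $t$ be the turn of the fan $F'$. Let $K$ be the union of the $y$–$z$ path of $F$ and the path of $F'$ starting at $z$. Then $K$ is connected and avoids $N[x]$, so it lies to the right of $x$. The vertex $t$ is adjacent to $x,y,z$ and has a non-neighbour in $K$.

Lemma 8(b) gives a capped tagged path with $u_0=y$, tag $z$ and cap $t$. By $(*)$, $y$ and $z$ have no common neighbour in $K$. Adding $x$ gives A4.

*Both are fans.* Let $R,R'$ be their paths, starting at $x,z$ respectively, and let $t,t'$ be their turns. The path $R$ lies to the left of $y$ and $R'$ lies to the right.

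If $t$ has a non-neighbour on $R'$, truncate $R'$ at the first one. This gives A5 with the single centre $t$. The case where $t'$ has a non-neighbour on $R$ is symmetric. Otherwise $t\ne t'$, and $t\sim t'$ because both are adjacent to $x$ and $y$. This is A5 with two centres. ∎

**Proposition 11.** *Suppose that $(y,z)\approx(y',x)$, that $\{y,y'\}\cap\{x,z\}=\emptyset$, and that $y,y'$ are equal, adjacent or twins. Then $G$ has an induced subgraph of type B with these terminals.*

*Proof.* Fix a representation with $y<z$ and $y'<x$. The hypothesis and all types B are invariant under exchanging $(y,z)$ with $(y',x)$. So we may assume $r_y\le r_{y'}$, which gives $y<x$.

We claim that $(y,z)\approx(y,x)$. If $y\simeq y'$, this takes at most one further move. If $y,y'$ are nonadjacent twins, no pair in the linking sequence lies inside the module $\{y,y'\}$. Replacing $y'$ by $y$ throughout then proves the claim, even within $G-y'$.

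Consequently, if $x\ne z$, there is a spiral $F=v_0,\dots,v_k$ with far base $y$ whose near base $g$ and tip $h$ are $x,z$ in some order. If $x\sim z$, take $F=y,z,x$. Otherwise use Lemma 6, with $g$ the left one of $x,z$. For nonadjacent twins, take $F$ inside $G-y'$.

**Case 1: $y'\sim z$.** Since $z$ distinguishes $y$ from $y'$, they are adjacent. Since $y'<x$, neither $x=z$ nor $x<z$ is possible. So $F$ exists and $g=z$. Lemma 7 with $u=y'$ gives B4.

**Case 2: $y'\not\sim z$ and $y\simeq y'$.** Both $y$ and $y'$ lie to the left of both $x$ and $z$. If $x\simeq z$, the terminals induce B1, so assume $g<h$.

If $y=y'$, then $F$ has type B1 or B2. If $y'\in F\setminus\{y\}$, then $y'$ distinguishes the bases. Hence $y'=v_2$ and $y=v_1$, and $F$ has type B3.

Now let $y'\notin F$. Suppose some $v_i$ with $i\ge3$ distinguishes $y$ from $y'$, and take the last such vertex. Then
$$g,\ y',\ v_i,\dots,v_k$$
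is a chain. By Lemma 6(b) it is a spiral with far base $y'$, and it omits $y$. Replace $F$ by it and exchange the names $y,y'$. This is harmless because B1, B2 and B3 are symmetric in $y,y'$.

We may thus assume that no $v_i$ with $i\ge3$ distinguishes $y$ from $y'$. If $v_2$ does not either, they are twins in $F\cup\{y'\}$, and we have B1 or B2. Otherwise $v_2$ distinguishes $y$ from both $g$ and $y'$. Then
$$g,\ y',\ y,\ v_2,\dots,v_k$$
is a chain whose third vertex is a step. By Lemma 6(b) it is a spiral with far base $y'$. This is B3.

**Case 3: $y,y'$ are nonadjacent twins.** Their neighbours form a clique, since there is no induced $C_4$. If $x\ne z$ and $F$ has a turn, then $F\cup\{y'\}$ has type B2.

Otherwise $x$ and $z$ lie in one component $K$ of $G-(N[y]\cup\{y'\})$, and $K$ lies to the right of $y$. Some $t\in N(y)$ has a non-neighbour in $K$. Indeed, otherwise $K\cup\{y\}$ would be a module containing $(y,z)$ but not $y'$. If $t$ is adjacent to both $x$ and $z$, Lemma 8(b) gives B6.

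If not, take an induced path $u_0\dots u_k$ in $K$ with $\{u_0,u_k\}=\{x,z\}$. If $t$ has no neighbour on it, this path and the path $y\,t\,y'$ form B1. If $t$ is adjacent to an end, its neighbours form a proper segment starting at that end, and we have B5.

In the remaining case, the neighbours of $t$ on the path are $u_i,\dots,u_j$ with $0<i\le j<k$. The subpaths $u_0\dots u_{i-1}$ and $u_{j+1}\dots u_k$ lie to the right of $t$ and have no edge between them. Reversing the path if necessary, assume the first lies to the left of the second. The interval of $u_j$ meets both $t$ and $u_{j+1}$, so it meets $u_0$. Hence $i=j=1$, and we again have B5. ∎

The next lemma reduces an arbitrary link to these two propositions.

**Lemma 12.** *If $(y,z)\approx(y',x)$, then at least one of the following holds.*

1. *$G$ has an induced subgraph of type B1 with these terminals.*
2. *$(y,y')$ is a pair linked to $(y,z)$ or to $(z,y)$.*
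3. *Some induced subgraph of $G$ satisfies the hypothesis of Proposition 11 with these terminals.*

*Proof.* Both pairs belong to the same node $M$. If $M$ is parallel, then $y,y'$ lie in one component of $G[M]$ and $x,z$ lie in another. Shortest paths give (1).

Let $M$ be prime. If $y\simeq y'$, then neither of $x,z$ equals $y$ or $y'$, and (3) holds in $G$. If $y,y'$ are nonadjacent and lie in different children, then $(y,y')$ belongs to $M$, which gives (2).

Finally, suppose they lie in the same child $Y$. Then $x,z\notin Y$. In the graph induced by $(M\setminus Y)\cup\{y,y'\}$ they are twins. The root of this graph has the same prime quotient as $M$. Both pairs belong to the root and have the same orientation in a representation inherited from $G$. So they are still linked, and (3) holds. ∎

## 7. Proofs of the main results

### Proof of Theorem 1

**The listed instances are minimal obstructions.** This is clear for (LB) and (E). Instances (A) and (B) admit no transfer and have no clash.

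In (A), up to reflection, the forced pairs are $(y,x)$ and $(y,z)$. By Proposition 9 they form a conflict, and no other conflict is possible.

In (B), the forced pairs $(y,z)$ and $(x,y')$ form a conflict. The only other possible forced pairs are $(y,y')$ and, when $x,z$ are close, $(x,z)$. By closeness, each of these lies in a module containing no other terminal. By (L1) and (L2), neither takes part in a conflict.

Deleting a bound or a terminal destroys a forced pair of the unique conflict. Deleting a non-terminal destroys its link, by Proposition 9. Deletions create no new conflicts, so the resulting instances are solvable by Lemma 5.

**Every unsolvable instance reduces to a listed one.** If the graph is not an interval graph, it contains an LB graph [9]. A clash gives (E) after at most one transfer.

Otherwise Lemma 5 gives a conflict $(y,z)\approx(y',x)$. After transfers we have bounds
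$$\ell_y\le p,\quad r_z\ge p',\quad \ell_x\le q,\quad r_{y'}\ge q',\qquad p\le p',\quad q\le q'.$$
Exchanging the two forced pairs if necessary, assume $p\le q$. Then $p\le q'$. Apply Lemma 12.

Suppose outcome (2) holds. There are two possibilities.

- If $(z,y)\approx(y,y')$, apply Proposition 10 to $z,y,y'$ and keep the bounds on $\ell_y,r_z,r_{y'}$.
- If $(y,y')\approx(y,z)\approx(y',x)$, apply it to $y,y',x$ and keep the bounds on $\ell_y,\ell_x,r_{y'}$.

Since $p\le q'$, we obtain (A) in both cases.

In outcomes (1) and (3) we obtain an induced subgraph $H$ of type B, using Proposition 11 for (3). With the four bounds it is an instance (B), unless $q\le p'$ and $x,z$ are not close.

In that last case, apply Lemma 12 inside $H$ to the reversed link $(x,y')\approx(z,y)$. Now $x,z$ play the roles of $y,y'$. By Proposition 9, no proper induced subgraph of $H$ retains the link. Outcomes (1) and (3) would therefore make $x,z$ close in $H$, so outcome (2) holds. The argument above, with $q\le p'$ in place of $p\le q'$, gives (A).

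A minimal obstruction reduces to no unsolvable instance other than itself, so it is listed. ∎

### Proof of Corollary 2

A transferred bound is implied by its source and cannot be transferred again. Together with Theorem 1 this gives (a). Each listed obstruction has at most two upper and two lower bounds, and their sources give the subset in (b). The obstructions (B) show that four bounds can be necessary. ∎

### Proof of Theorem 3

In linear time, find an LB subgraph [10], or else a representation $J$ with sorted endpoints [2] and the modular decomposition [11]. Replace the values of the bounds by their ranks. Test for clashes. Compute $\alpha$ and $\beta$ for all vertices, and then for all tree nodes, recording which bounds attain them. Choose a representative vertex in each node. The sorting below involves $O(n)$ integers of size $O(n)$ in total, so it can be done by global bucket sorts.

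*Parallel nodes.* Sort the children by $\alpha+\beta$. A scan with a running maximum of $\beta$ detects any forced pair pointing backwards. As in Lemma 5, such a pair yields a conflict.

*Prime nodes.* Two children have no edge between them exactly when their representatives are disjoint in $J$. Sweep the endpoints of the representatives, keeping the least $\alpha$ and the greatest $\beta$ among children whose representatives have ended. When the representative of $C$ starts, compare these with $\beta(C)$ and $\alpha(C)$. This finds a forced pair in each of the two classes, if there is one.

If both classes contain one, we have a conflict. Otherwise order the children by the left endpoints of their representatives, reversing the order if the forced pairs require it.

*No conflict is found.* Order the children of the remaining nodes arbitrarily. The leaf order is then a linear extension of an interval order containing all forced pairs. Count the predecessors and successors of each vertex by subtracting its neighbours from the earlier and later vertices.

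In an interval order the successor sets are nested. Sort the vertices by decreasing number of successors, so that every predecessor set is an initial segment. Let $r_v$ be the position of $v$ in this list, and let $\ell_v$ be its number of predecessors plus $\tfrac12$. This represents the order. The sweep of Lemma 4, using the original bound values and a running maximum of the right endpoints, turns it into a solution in linear time.

*A conflict is found.* Follow the proof of Theorem 1, using $J$ or its mirror image as the fixed representation. That proof, including Sections 4 and 6, uses a constant number of chain searches (Lemma 6(c)), breadth-first searches, modular decompositions and scans of adjacency lists. Each takes linear time. ∎
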